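\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage}
\usepackage[boxed]{algorithm}
\usepackage[noend]{algorithmic}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calX}{\mathcal{X}}

\title{Fair Transit Stop Placement: One Radius Suffices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of the central theorem of Aziz, Gai, Guo, and Vollen on transit stop placement: their Expanding Cost Algorithm approximates justified representation within a factor of $1+\sqrt2$ under arbitrary transit costs, and this factor is tight. Given a pair of stops, let $D$ be the cost of traveling between them under the computed solution. A single chain of inequalities shows that every agent who would gain more than a factor of $1+\sqrt2$ from the pair pays more than $D/\sqrt2$ under the solution and less than $D/\sqrt2$ under the pair. If there were enough such agents, the algorithm would have served them at radius $D/\sqrt2$. The proof needs no extremal agent, no comparison between agents, no case analysis, and no optimization. The same approach gives a short proof of the tight factor $2+\sqrt5$ for Greedy Capture.
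\end{abstract}

\section{Introduction}

A town has built its shuttle stops, and a group of residents complains that two other locations would have served each of them far better. If the group is large enough to pay for two stops out of its share of the budget, the planner should be able to answer the complaint. This is the requirement of \emph{justified representation} (JR) in the \emph{Transit Stop Placement} (TrSP) problem. Bullinger, Elkind, and Latifian~\cite{BEL} studied it on the line. Aziz, Gai, Guo, and Vollen~\cite{AGGV} moved to general metric spaces, where exact JR can be unattainable. Their central result is that the \emph{Expanding Cost Algorithm} (ECA) never leaves such a group in which everyone could gain more than a factor of $1+\sqrt2$.

ECA raises a cost radius from zero and opens a pair of stops once enough unserved agents could use it at a cost within that radius. The analysis in~\cite{AGGV} starts from the member of the complaining group who would pay most for the proposed pair. It distinguishes whether or not the radius ever reaches her cost. If it does, the analysis finds a second member who has been served by then and reroutes the first through the second, distinguishing whether the second walks or rides. Finally, it maximizes the smaller of their two gains. The radius and both agents depend on the group, which suggests a question.
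\begin{quote}
\textit{Can a complaint be refuted from the proposed pair of stops alone, by one argument that applies to every member of the group?}
\end{quote}
An example conveys the answer. Suppose that, with the stops that were actually built, a trip from one proposed location to the other takes $10\sqrt2\approx 14$ minutes. It turns out that every resident who would gain more than a factor of $1+\sqrt2$ needs more than $10$ minutes today and would need less than $10$ minutes under the proposal. So when ECA reached a radius of $10$ minutes, the whole group was waiting and the proposed pair was available to serve it. ECA does not pass over such a group.

\subsection{Our Contributions}

Our main contribution is a new proof of the guarantee for ECA \cite[Theorem~3]{AGGV}, restated below as Theorem~\ref{thm:eca}. The idea is to compare each agent with a \emph{fictitious trip} between the two proposed stops. If $Y$ is the solution, $T$ is the proposed pair, and $D$ is the cost of the fictitious trip under $Y$, then the costs of every complaining agent $i$ satisfy
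\[
\sqrt2\,c_i(T)\;<\;c_i(Y)-c_i(T)\;\le\;D\;\le\;c_i(Y)+c_i(T)\;<\;\sqrt2\,c_i(Y).
\]
It only remains to look at the algorithm at radius $D/\sqrt2$. We never need to know which agents were served first, or by which stops.

The method also applies to Greedy Capture for TrSP (GC-TrSP), whose analysis in \cite[Theorem~2]{AGGV} is considerably longer. We recover its factor of $2+\sqrt5$ in a few lines as Theorem~\ref{thm:gc}, which is not needed for Theorem~\ref{thm:eca}. Table~\ref{tab:comparison} compares the proofs. Ours are self-contained and include tightness, which we show on the real line.

\begin{table}[htbp]
\centering
\begin{tabular}{lcccc}
\toprule
 & \multicolumn{2}{c}{\textbf{ECA}} & \multicolumn{2}{c}{\textbf{GC-TrSP}}\\
\cmidrule(lr){2-3}\cmidrule(lr){4-5}
 & \cite{AGGV} & Thm.~\ref{thm:eca} & \cite{AGGV} & Thm.~\ref{thm:gc}\\
\midrule
Agents singled out & 2 & 0 & 3 & 0\\
Cases & 3 & 1 & 3 & 1\\
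Max--min problems solved & 1 & 0 & 2 & 0\\
Agents in the tight instance & 4 & 3 & 7 & 5\\
Candidates in the tight instance & 4 & 3 & 6 & 3\\
\bottomrule
\end{tabular}
\caption{Ingredients of the original proofs and of the proofs given here.}
\label{tab:comparison}
\end{table}

\subsection{Scope and Assumptions}

The model, the algorithms, and the approximation factors are those of~\cite{AGGV}, and the guarantees hold however ties are broken. In that model, walking cost and transit cost are both given by metrics. Of the transit cost we use only nonnegativity and symmetry, so it need not satisfy the triangle inequality. Symmetry cannot be dropped, since without it ECA has no bounded guarantee (Appendix~\ref{app:limits}). As in~\cite{AGGV}, the result for GC-TrSP concerns null transit cost.

\subsection{Related Work}

Chen, Fain, Lyu, and Munagala~\cite{CFLM} introduced Greedy Capture for centroid clustering and proved that it is $(1+\sqrt2)$-proportionally fair. The two-agent argument in~\cite{AGGV} adapts their proof, and our tight instance for ECA places their three-point gadget on a line. Kellerhals and Peters~\cite{KP24} observed that this argument uses only a representation property that holds separately at each radius, which they call metric JR. The last step of each of our proofs is an observation of the same kind. More recently, Cookson, Deltl, and Oh improved the general lower bound for clustering~\cite{CDOa} and showed that the optimal factor is $2$ when every agent is an admissible center~\cite{CDOb}.

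Two earlier arguments are closest to ours. Filtser and Filtser~\cite[Theorem~1]{FF} proved that every set of voters in a metric space has a $(\sqrt2-1)$-plurality point, a single-winner relative of proportional clustering~\cite{KP25}. They take the center of a smallest ball containing half of the voters, and distinguish whether a challenger lies within $\sqrt2$ times the radius of that ball from its center. Micha and Shah~\cite{MS} analyzed Greedy Capture through the \emph{Apollonius radius}, enclosing the points that strongly prefer a challenger to a given selected center in a ball. For points in a metric space, the two halves of our chain are the estimates behind these arguments, and we claim no novelty for them.

Both arguments measure the distance from the challenger to one selected center. TrSP offers no such center, since costs include a ride in a second metric and an agent may use no stop at all. What we add is the fictitious trip, whose cost takes the place of that distance. It is defined from the output and the proposed pair alone, and it accounts at once for walking, riding, and both directions of travel.

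\section{Preliminaries}

Let $(\calX,d)$ be a metric space describing \emph{walking cost}, and let $d'\colon\calX\times\calX\to[0,\infty)$ be a symmetric function describing \emph{transit cost}. Transit cost is \emph{null} if $d'\equiv0$. A TrSP instance consists of agents $N=\{1,\dots,n\}$, a trip with \emph{endpoints} $(a_i,b_i)\in\calX^2$ for each agent $i$, a finite nonempty set $\calC\subseteq\calX$ of candidate stops, and a positive integer budget $k$. A solution $Y\subseteq\calC$ is \emph{feasible} if $|Y|\le k$.

We define the cost under $Y$ of every trip $(a,b)\in\calX^2$, whether or not an agent makes it:
\begin{equation}\label{eq:cost}
c_Y(a,b)=\min\Bigl(\bigl\{d(a,b)\bigr\}\cup\bigl\{d(a,y)+d'(y,y')+d(y',b): y,y'\in Y\bigr\}\Bigr).
\end{equation}
The cost of agent $i$ is $c_i(Y)=c_Y(a_i,b_i)$. Clearly $c_Y(a,b)=c_Y(b,a)$, and adding stops never raises a cost. By the triangle inequality, a route with $y=y'$ is no cheaper than walking. We write $q=\lceil 2n/k\rceil$ for the size of a group that is entitled to two stops.

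\begin{definition}[$\beta$-Justified Representation ($\beta$-JR) \cite{BEL,AGGV}]
A solution $Y$ satisfies $\beta$-JR unless there are a pair $T=\{\tau_1,\tau_2\}\subseteq\calC$ and a set $S$ of at least $q$ agents such that $\beta\,c_i(T)<c_i(Y)$ for all $i\in S$.
\end{definition}

\section{Expanding Cost Algorithm}

In this section, we prove the main theorem. Algorithm~\ref{alg:eca} recalls ECA. Each pass through its inner loop opens at most two stops and deactivates at least $2n/k$ agents, so the output is feasible.

\begin{algorithm}[htbp]
\caption{Expanding Cost Algorithm \cite{AGGV}}
\label{alg:eca}
\begin{algorithmic}[1]
\STATE Start with radius $r=0$, open stops $Z=\emptyset$, and all agents active.
\WHILE{some agent is active}
  \STATE Raise $r$ continuously.
  \STATE Deactivate every active agent $i$ with $c_i(Z)\le r$.
  \WHILE{some pair $T\subseteq\calC$ with $T\not\subseteq Z$ and some set $S$ of at least $q$ active agents satisfy $c_i(Z\cup T)\le r$ for all $i\in S$}
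    \STATE Add $T$ to $Z$ and deactivate $S$.
  \ENDWHILE
\ENDWHILE
\STATE Return $Y=Z$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Aziz et al.~\cite{AGGV}]\label{thm:eca}
For every transit cost $d'\ge0$, the output of ECA satisfies $(1+\sqrt2)$-JR. For every $\varepsilon>0$, there is an instance with null transit cost on which it violates $(1+\sqrt2-\varepsilon)$-JR.
\end{theorem}

\begin{proof}
Let $Y$ be the output. Suppose that a pair $T=\{\tau_1,\tau_2\}$ and a set $S$ of at least $q$ agents satisfy, for all $i\in S$,
\begin{equation}\label{eq:gain}
(1+\sqrt2)\,c_i(T)<c_i(Y),\qquad\text{or equivalently}\qquad c_i(T)<(\sqrt2-1)\,c_i(Y).
\end{equation}
Put $D=c_Y(\tau_1,\tau_2)=c_Y(\tau_2,\tau_1)$ and $r=D/\sqrt2$.

Let $i\in S$. Since $c_i(T)<c_i(Y)\le d(a_i,b_i)$, her best route under $T$ rides from one stop of $T$ to the other. Move $a_i$ to the stop where she boards and $b_i$ to the stop where she alights, a total distance of at most $c_i(T)$. This turns $c_i(Y)$ into $D$, and by the triangle inequality it changes each term of the minimum in~\eqref{eq:cost} by at most $c_i(T)$. Hence $|c_i(Y)-D|\le c_i(T)$, and~\eqref{eq:gain} gives
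\[
\sqrt2\,c_i(T)\;<\;c_i(Y)-c_i(T)\;\le\;D\;\le\;c_i(Y)+c_i(T)\;<\;\sqrt2\,c_i(Y).
\]
Thus $c_i(T)<r<c_i(Y)$ for all $i\in S$, and in particular $T\not\subseteq Y$.

An agent deactivated at a radius of at most $r$ has final cost at most $r$. So all of $S$ is still active when ECA leaves its inner loop at radius $r$. But at that moment $T\not\subseteq Z$ and $c_i(Z\cup T)\le c_i(T)<r$ for all $i\in S$, so the condition of the loop still holds. This is a contradiction.

The three-agent instance showing tightness is in Appendix~\ref{app:eca}.
\end{proof}

\section{Greedy Capture for Transit Stop Placement}

We next apply the same method to GC-TrSP, which runs Greedy Capture~\cite{CFLM} on the $2n$ endpoints, counted with multiplicity. All endpoints start active, and a radius $r$ grows continuously from zero. At each radius, the algorithm deactivates the endpoints within distance $r$ of an open stop. Then, while some unopened candidate has at least $q$ active endpoints within distance $r$, it opens that candidate and deactivates those endpoints. It halts when no endpoint is active, having opened at least one and at most $2n/q\le k$ stops.

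Because GC-TrSP opens stops one at a time, we now take the radius from a single proposed stop, the one farther from the solution. We write $d(x,Y)=\min_{y\in Y}d(x,y)$.

\begin{theorem}[Aziz et al.~\cite{AGGV}]\label{thm:gc}
Under null transit cost, the output of GC-TrSP satisfies $(2+\sqrt5)$-JR. For every $\varepsilon>0$, there is an instance with null transit cost on which it violates $(2+\sqrt5-\varepsilon)$-JR.
\end{theorem}

\begin{proof}
Let $\beta=2+\sqrt5$, so that $(\beta-1)^2=2(\beta+1)$. Suppose that $T=\{\tau_1,\tau_2\}$ and $S$ witness a violation of $\beta$-JR by the output $Y$. Name the stops so that $D=d(\tau_1,Y)\ge d(\tau_2,Y)$, and put
\[
r=\frac{2}{\beta-1}\,D=\frac{\beta-1}{\beta+1}\,D .
\]

Let $i\in S$. As before, her best route under $T$ uses both stops. Let $e_i$ be the endpoint that it connects to $\tau_1$, and let $f_i$ be her other endpoint. With $x=d(e_i,\tau_1)$ and $u=d(e_i,Y)$, we have
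\[
\beta\bigl(x+d(f_i,\tau_2)\bigr)=\beta\,c_i(T)<c_i(Y)\le u+d(f_i,Y)\le u+d(f_i,\tau_2)+D,
\]
so $\beta x<u+D$. The triangle inequality gives $|u-D|\le x$. Substituting $u\le D+x$ yields $x<r$, and substituting $x\ge D-u$ yields $u>r$. Thus $d(e_i,\tau_1)<r<d(e_i,Y)$ for all $i\in S$, and in particular $\tau_1\notin Y$.

An endpoint deactivated at a radius of at most $r$ lies within distance $r$ of $Y$. So when the algorithm finishes with radius $r$, the $|S|\ge q$ endpoints $e_i$ are still active, and they lie within distance $r$ of the unopened candidate $\tau_1$. This is a contradiction.

The instance showing tightness is in Appendix~\ref{app:gc}.
\end{proof}

\section{Conclusion}

We reproved the JR guarantees of ECA and GC-TrSP by computing, from the solution and a proposed pair of stops, one radius at which the algorithm would have had to serve any large complaining group. The constants $1+\sqrt2$ and $2+\sqrt5$ are the values at which the two estimates for this radius meet.

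Both proofs rely on the fact that an agent or endpoint stays active for as long as it is poorly served. The $\lambda$-Hybrid algorithm of~\cite{AGGV} mixes the two deactivation rules and loses this property. Appendix~\ref{app:limits} shows that the JR bound stated for it fails for small $\lambda$. It would be interesting to find a variant of that algorithm to which the one-radius argument applies.

\appendix

\section{Omitted Proofs}

All instances in the appendices lie on the real line, with $d(x,y)=|x-y|$. Transit cost is null unless stated otherwise.

\subsection{Tightness in Theorem~\ref{thm:eca}}\label{app:eca}

\begin{proof}
Let $t>1$, $\calC=\{0,\sqrt2,10\}$, and $n=k=3$, so that $q=2$. The agents start at $-t$, $\sqrt2-1$, and $\sqrt2$, and all travel to $10$. Without the stop at $10$, every cost exceeds $8$. The two pairs containing this stop give the following costs.
\begin{center}
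\begin{tabular}{lccc}
\toprule
 & agent 1 & agent 2 & agent 3\\
\midrule
$T=\{0,10\}$ & $t$ & $\sqrt2-1$ & $\sqrt2$\\
$Y=\{\sqrt2,10\}$ & $t+\sqrt2$ & $1$ & $0$\\
\bottomrule
\end{tabular}
\end{center}
ECA first acts at radius $1$, where it opens $Y$ for agents $2$ and $3$. Only one agent remains, so $Y$ is the output. By moving to $T$, agents $1$ and $2$ gain factors of $1+\sqrt2/t$ and $1/(\sqrt2-1)=1+\sqrt2$. For $t$ close to $1$, both exceed $1+\sqrt2-\varepsilon$.
\end{proof}

\subsection{Tightness in Theorem~\ref{thm:gc}}\label{app:gc}

\begin{proof}
We join the two lines of the instance in~\cite{AGGV} at their selected stops and keep fewer agents. Let $\varphi=(1+\sqrt5)/2$ and $1<t<\varphi$. Take $\calC=\{-\varphi,0,\varphi\}$, $n=5$, and $k=3$, so that $q=4$. The trips are
\[
(-\varphi-t,\;\varphi),\qquad(-\varphi,\;\varphi+t),\qquad(-1,\;\varphi),\qquad(-\varphi,\;1),\qquad(-\tfrac12,\;\tfrac12).
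\]
Each of the candidates $\pm\varphi$ has only three endpoints within distance $1$. So GC-TrSP first opens $0$, at radius $1$, and deactivates $\pm\frac12$ and $\pm1$. Three endpoints remain active on each side of $0$, and another opening would require a radius of at least $2\varphi$. The stop at $0$ deactivates all six by radius $\varphi+t<2\varphi$. Hence the output is $\{0\}$, and every agent pays her walking cost.

Under $T=\{-\varphi,\varphi\}$, the first two agents pay $t$ instead of $2\varphi+t$, and the next two pay $\varphi-1$ instead of $\varphi+1$. Their gains are $1+(1+\sqrt5)/t$ and $(\varphi+1)/(\varphi-1)=2+\sqrt5$. For $t$ close to $1$, both exceed $2+\sqrt5-\varepsilon$.
\end{proof}

\section{Limits of the Approach}\label{app:limits}

Neither of the following examples is used in the proofs above.

\paragraph{Asymmetric transit costs.}
Let $L\ge10$, $\calC=\{0,1,L\}$, and $n=k=3$, with trips $(L,-2)$, $(0,L)$, and $(2,L)$. A ride to the stop at $1$ from another stop costs $L$, and all other rides are free. The agents pay $(2,0,2)$ under $\{0,L\}$, they pay $(L+2,1,1)$ under $\{1,L\}$, and each pays at least $L-2$ without the stop at $L$. So ECA opens $\{1,L\}$ at radius $1$ and returns it. Agents $1$ and $2$, together with the pair $\{0,L\}$, witness a violation of $\beta$-JR for every $\beta<(L+2)/2$.

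\paragraph{The $\lambda$-Hybrid algorithm.}
At each radius $r$, this algorithm \cite[Algorithm~3]{AGGV} first deactivates every endpoint within distance $\lambda r$ of an open stop, and both endpoints of every agent who has two active endpoints and cost at most $r$. It then opens pairs as ECA does, counting only agents with two active endpoints. Lastly, it opens single stops as GC-TrSP does at radius $\lambda r$. Theorem~4 of~\cite{AGGV} states a JR factor of $(\lambda+3+\sqrt{\lambda^2+10\lambda+9})/2$, which is less than $3.14$ for $\lambda=1/10$.

Take $\lambda=1/10$, $\calC=\{0,6\}$, and $n=k=3$, with trips $(0,6)$, $(-1,7)$, and $(6.5,6)$. The stop at $6$ opens immediately and deactivates $b_1$ and $b_3$. From then on, only agent $2$ has two active endpoints, so no pair is opened. The endpoint $a_3$ is deactivated at $r=5$. Agent $2$ is deactivated at $r=8$, her walking cost, while $\lambda r$ is still less than $1$. This leaves only $a_1$, so the stop at $0$ is never opened and the output is $\{6\}$. Under $\{0,6\}$, agent $1$ would pay $0$ instead of $6$, and agent $2$ would pay $2$ instead of $8$. The output therefore violates $\beta$-JR for every $\beta<4$.

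\end{document}
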